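\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\dRL}{\textsf{dRL}}
\newcommand{\dL}{\textsf{dL}}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\MBV}{\mathrm{MBV}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sem}[3]{\llbracket #1\rrbracket^{#2}_{#3}}
\newcommand{\ctrl}{\mathit{ctrl}}
\newcommand{\plant}{\mathit{plant}}

\begin{document}
\title{Uniform Substitution for Differential Refinement Logic from a Single Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Uniform Substitution from a Single Lemma}
\institute{}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof that uniform substitution is sound for differential refinement logic \dRL, both for formulas and for proof rules.
The original proof by Prebet and Platzer rests on eight lemmas about free variables, bound variables, taboos and substitutions.
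Here, a hybrid program is described by the values it writes instead of the states it reaches.
Coincidence and substitution then become two instances of one equation, which one induction proves for terms, formulas and programs together.
The paper also shortens the proof of their decidability theorem for refinements with idempotent controllers.
\end{abstract}

\section{Introduction}

A proof about a hybrid system is only as reliable as the prover that checks it.
Provers such as KeYmaera~X \cite{KeYmaeraX} keep their trusted core small by storing finitely many axioms and instantiating them with one rule, uniform substitution \cite{Church,Platzer17,Platzer19}.
Prebet and Platzer \cite{PP24} brought this design to differential refinement logic \dRL{} \cite{LoosPlatzer}, whose formula $\alpha\le\beta$ says that program $\beta$ can reach every state that program $\alpha$ can.
Their central theorem is that uniform substitution is sound for \dRL.

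This paper gives a simpler proof of that theorem, in its form for formulas and its form for rules \cite[Thms.~1 and~2]{PP24}.
The original proof defines free and bound variables twice, semantically and syntactically.
It then uses three coincidence lemmas, a bound effect lemma, a lemma relating the two definitions, a lemma on taboos and two substitution lemmas.
Six of these eight are taken from earlier papers.
The present proof needs only the syntactic definition, a few facts that can be read off the definitions, and Lemma~\ref{lem:main}.
It imports no result.

The obstacle to such a proof is that coincidence and substitution usually have different shapes.
A substitution lemma is an equation between meanings.
Coincidence for programs is only a simulation, because two initial states that agree on the free variables can still lead to different final states.
What the program \emph{writes}, however, is the same from both.
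Once the writes are taken as the meaning of a program, coincidence is an equation too, and the two equations merge.
The unusual free variables of a refinement also get a direct explanation: comparing two runs inspects the initial state only where one run writes and the other does not.

The other principal result of \cite{PP24} is the decidability of refinement for a fragment of control loops (Thm.~4 there).
Section~\ref{sec:dec} proves it by a direct argument about runs, citing only Tarski's theorem.
The validity of the individual \dRL{} axioms is a separate matter and is neither used nor reproved.

\section{Related Work}

Uniform substitution goes back to Church \cite[\S35,40]{Church}.
Platzer developed it for differential dynamic logic \dL{} \cite{Platzer17} and for hybrid games \cite{Platzer18}, and later introduced the one-pass version with taboos \cite{Platzer19}.
Three devices used below are his: adjoint interpretations, the invariant that the current state differs from a reference state only on the taboo, and induction on the substitution before the expression.
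Those papers establish coincidence first and substitution afterwards.
So do the mechanizations \cite{Bohrer,PlatzerAFP} and the extensions to communication \cite{Brieger} and to refinement \cite{PP24}.
In contrast, this paper obtains both from the same statement.

The logic \dRL{} is due to Loos and Platzer \cite{LoosPlatzer}.
Its differential-form version, the free variables of refinements and all three theorems below are due to Prebet and Platzer \cite{PP24}, the closest work.
Later papers apply their calculus to refactoring \cite{PP26} and study refinement of differential-algebraic programs \cite{Hellwig}.

Describing a program by its updates is an old idea.
It underlies abstract state machines \cite{Gurevich}, where sequential composition lets later updates override earlier ones \cite{BoergerSchmid}, and it appears syntactically in the dynamic logic of the KeY prover \cite{Ruemmer}.
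The contribution here is its use to collapse the soundness proof of uniform substitution.

\section{Differential Refinement Logic \dRL}\label{sec:dRL}

This section recalls \dRL{} \cite{PP24} and restates its semantics with updates.

\subsection{Syntax}

Let $\V$ be the set of variables, which contains a differential symbol $x'$ for each $x\in\V$.

\begin{definition}[Expressions]
An \emph{expression} is a term $\theta$, a formula $\phi$ or a hybrid program $\alpha$, built from function symbols $f$, predicate symbols $p$ and program constants $a$, where $\bar\theta$ is a possibly empty list of terms:
\begin{align*}
\theta &::= x \mid f(\bar\theta) \mid (\theta)'\\
\phi,\psi &::= p(\bar\theta) \mid \lnot\phi \mid \phi\land\psi \mid [\alpha]\phi \mid \alpha\le\beta\\
\alpha,\beta &::= a \mid {?\psi} \mid x:=\theta \mid x:=* \mid x'=\theta\,\&\,\psi \mid \alpha\cup\beta \mid \alpha;\beta \mid \alpha^*
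\end{align*}
\end{definition}
Rational constants, $+$, $\cdot$ and the comparison $\le$ of terms count as symbols that have their usual meaning and are never substituted.
The formula $\forall x\,\phi$ is read as $[x:=*]\phi$, which gives it the same semantics, free variable clause and substitution clause as in \cite{PP24}.
In a differential equation, $x$ and $\theta$ may be vectors.
The letter $g$ stands for a function or predicate symbol.

\subsection{Semantics}

An \emph{update} is a partial map from $\V$ to $\R$, and a \emph{state} is a total one.
The update $\delta\varepsilon$ agrees with $\varepsilon$ on $\dom\varepsilon$ and with $\delta$ elsewhere.
This product is associative, and its unit is the empty update $\id$.
In particular, $\nu\delta$ is the state obtained by writing $\delta$ into the state $\nu$.

An \emph{interpretation} $I$ assigns a smooth function $\R^n\to\R$ to each $n$-ary function symbol and a truth-valued function on $\R^n$ to each $n$-ary predicate symbol.
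To each program constant it assigns a map from states to sets of updates.

\begin{definition}[Semantics]\label{def:sem}
The \emph{value} $\sem{e}{I}{\nu}$ of an expression $e$ at state $\nu$ is a real number for a term, a truth value for a formula, and a set of updates for a program:
\begin{enumerate}
\item $\sem{x}{I}{\nu}=\nu(x)$ and $\sem{g(\bar\theta)}{I}{\nu}=I(g)(\sem{\bar\theta}{I}{\nu})$. The connectives $\lnot,\land$ are classical.
\item $\sem{(\theta)'}{I}{\nu}=\sum_{x\in\V}\nu(x')\,\frac{\partial h}{\partial x}(\nu)$, where $h$ is the function $\mu\mapsto\sem{\theta}{I}{\mu}$.
\item $[\alpha]\phi$ is true at $\nu$ iff $\phi$ is true at $\nu\delta$ for all $\delta\in\sem{\alpha}{I}{\nu}$.
\item $\alpha\le\beta$ is true at $\nu$ iff for all $\delta\in\sem{\alpha}{I}{\nu}$ there is $\varepsilon\in\sem{\beta}{I}{\nu}$ with $\nu\delta=\nu\varepsilon$.
\item $\sem{a}{I}{\nu}=I(a)(\nu)$.
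\item $\sem{?\psi}{I}{\nu}$ is $\{\id\}$ if $\psi$ is true at $\nu$, and is empty otherwise.
\item $\sem{x:=\theta}{I}{\nu}=\{(x\mapsto\sem{\theta}{I}{\nu})\}$ and $\sem{x:=*}{I}{\nu}=\{(x\mapsto d): d\in\R\}$.
\item $\sem{x'=\theta\,\&\,\psi}{I}{\nu}$ consists of the last members $\delta_r$ of all flows from $\nu$.
A \emph{flow} of duration $r\ge0$ is a family $(\delta_s)_{0\le s\le r}$ of updates with domain $\{x,x'\}$ such that $\delta_0(x)=\nu(x)$, the formula $x'=\theta\land\psi$ is true at every $\nu\delta_s$, and, if $r>0$, the function $s\mapsto\delta_s(x)$ has derivative $s\mapsto\delta_s(x')$.
\item $\sem{\alpha\cup\beta}{I}{\nu}=\sem{\alpha}{I}{\nu}\cup\sem{\beta}{I}{\nu}$.
\item $\sem{\alpha;\beta}{I}{\nu}=\{\delta\varepsilon : \delta\in\sem{\alpha}{I}{\nu},\ \varepsilon\in\sem{\beta}{I}{\nu\delta}\}$.
\item $\sem{\alpha^*}{I}{\nu}=\bigcup_{n\ge0}\sem{\alpha^n}{I}{\nu}$, where $\alpha^0$ is $?\mathit{true}$ and $\alpha^{n+1}$ is $\alpha;\alpha^n$.
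\end{enumerate}
\end{definition}
The value of a term is a smooth function of finitely many variables and of the values of its nullary symbols, since composition and partial differentiation preserve smoothness.
So the sum in clause~2 is well defined.
A formula is \emph{valid in $I$} if it is true at all states, and \emph{valid} if this holds for all $I$.

Definition~\ref{def:sem} describes the same logic as the transition semantics of \cite{PP24}.
To see this, say that $\alpha$ \emph{reaches} $\nu\delta$ from $\nu$ when $\delta\in\sem{\alpha}{I}{\nu}$.
Each clause then turns into the usual one.
Tests and assignments have their usual effect, and flows correspond to solutions $s\mapsto\nu\delta_s$.
As $\nu(\delta\varepsilon)=(\nu\delta)\varepsilon$, clauses 9--11 give union, relational composition and reflexive transitive closure.
Clause~3 quantifies over the reachable states, and clause~4 is inclusion of reachable sets.
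Hence formulas have the same truth values in $I$ as in the relational interpretation that gives each $a$ its reachability relation.
Every relational interpretation arises in this way, by taking the final states themselves as updates.
Validity, and the preservation of validity in an interpretation by a rule, therefore mean the same in both presentations.

\subsection{Static Semantics}

\begin{definition}[Static semantics \cite{Platzer17,PP24}]
The \emph{free}, \emph{bound} and \emph{must-bound} variables of programs are given in Fig.~\ref{fig:static}.
The free variables of $g(\bar\theta)$, $\lnot\phi$ and $\phi\land\psi$ are those of their immediate subexpressions, and
\begin{align*}
\FV(x)&=\{x\}\\
\FV((\theta)')&=\FV(\theta)\cup\{x' : x\in\FV(\theta)\}\\
\FV([\alpha]\phi)&=\FV(\alpha)\cup(\FV(\phi)\setminus\MBV(\alpha))\\
\FV(\alpha\le\beta)&=\FV(\alpha)\cup\FV(\beta)\cup\bigl((\BV(\alpha)\cup\BV(\beta))\setminus(\MBV(\alpha)\cap\MBV(\beta))\bigr)
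\end{align*}
\end{definition}

\begin{figure}[t]
\centering\footnotesize
$\begin{array}{c|c|c|c}
 & \FV & \BV & \MBV\\ \hline
a & \V & \V & \emptyset\\
?\psi & \FV(\psi) & \emptyset & \emptyset\\
x:=\theta & \FV(\theta) & \{x\} & \{x\}\\
x:=* & \emptyset & \{x\} & \{x\}\\
x'=\theta\,\&\,\psi & \{x\}\cup\FV(\theta)\cup\FV(\psi) & \{x,x'\} & \{x,x'\}\\
\alpha\cup\beta & \FV(\alpha)\cup\FV(\beta) & \BV(\alpha)\cup\BV(\beta) & \MBV(\alpha)\cap\MBV(\beta)\\
\alpha;\beta & \FV(\alpha)\cup(\FV(\beta)\setminus\MBV(\alpha)) & \BV(\alpha)\cup\BV(\beta) & \MBV(\alpha)\cup\MBV(\beta)\\
\alpha^* & \FV(\alpha) & \BV(\alpha) & \emptyset
\end{array}$
\caption{Free, bound and must-bound variables of hybrid programs}\label{fig:static}
\end{figure}

The one difference from \cite{PP24} is that $x$ is not counted as free in $x:=*$.
This can only shrink the sets $\FV$, so it can only allow more substitutions.

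The sets $\MBV$ and $\BV$ bound what a program writes:
\begin{equation}\label{eq:dom}
\MBV(\alpha)\subseteq\dom\delta\subseteq\BV(\alpha)\qquad\text{for all }\delta\in\sem{\alpha}{I}{\nu}.
\end{equation}
This is evident for the first five rows of Fig.~\ref{fig:static}.
The last three rows preserve it because $\dom(\delta\varepsilon)=\dom\delta\cup\dom\varepsilon$.

\begin{example}[Free variables of a refinement]
Prebet and Platzer observe that ${?\mathit{true}}\le(x:=1)$ depends on $x$, although neither program does.
The two updates are $\id$ and $(x\mapsto1)$ at every state.
Only one of them writes $x$, so they produce the same state from $\nu$ exactly when $\nu(x)=1$.
\end{example}

\section{Uniform Substitution}\label{sec:US}

A \emph{uniform substitution} $\sigma$ replaces some function symbols $f$ by terms $\sigma f$, some predicate symbols $p$ by formulas $\sigma p$, and some program constants $a$ by programs $\sigma a$.
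Write $g\in\sigma$ or $a\in\sigma$ if the symbol is replaced, and let $\sigma a=a$ for $a\notin\sigma$.
In the replacement of an $n$-ary symbol, reserved nullary function symbols $\bar\bullet=\bullet_1,\dots,\bullet_n$ stand for the arguments.

Figure~\ref{fig:US} defines the result $\sigma^Ue$ of applying $\sigma$ to $e$ under a \emph{taboo} $U\subseteq\V$.
It is undefined if the proviso fails in any recursive call.
Taboos are inspected only in that proviso, so they affect whether the result is defined, but not what it is.
This is the operation of \cite[Fig.~1]{PP24}.
There, $W$ is returned along with $\sigma^U\alpha$ as an output taboo, whose clauses are those for $\BV(\sigma^U\alpha)$ with $U$ added.

\begin{figure}[t]
\begin{align*}
\sigma^Ux&=x\\
\sigma^Ua&=\sigma a\\
\sigma^U(g(\bar\theta))&=g(\sigma^U\bar\theta) &&\text{for }g\notin\sigma\\
\sigma^U(g(\bar\theta))&=\{\bar\bullet\mapsto\sigma^U\bar\theta\}^{\emptyset}(\sigma g) &&\text{for }g\in\sigma,\text{ provided }\FV(\sigma g)\cap U=\emptyset\\
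\sigma^U((\theta)')&=(\sigma^{\V}\theta)'\\
\sigma^U([\alpha]\phi)&=[\sigma^U\alpha]\,\sigma^W\phi &&\text{where }W=U\cup\BV(\sigma^U\alpha)\\
\sigma^U(\alpha;\beta)&=\sigma^U\alpha;\sigma^W\beta &&\text{where }W=U\cup\BV(\sigma^U\alpha)\\
\sigma^U(\alpha^*)&=(\sigma^W\alpha)^* &&\text{where }W=U\cup\BV(\sigma^U\alpha)\\
\sigma^U(x'=\theta\,\&\,\psi)&=(x'=\sigma^X\theta\,\&\,\sigma^X\psi) &&\text{where }X=U\cup\{x,x'\}
\end{align*}
\caption{Uniform substitution with taboo $U$. In $\lnot\phi$, $\phi\land\psi$, $\alpha\le\beta$, $?\psi$, $x:=\theta$, $x:=*$ and $\alpha\cup\beta$, it is applied to the subexpressions $\theta,\phi,\psi,\alpha,\beta$ with the same taboo.}\label{fig:US}
\end{figure}

Let the \emph{rank} of $\sigma$ be $0$ if $\sigma$ is empty, $1$ if it is nonempty and replaces only nullary function symbols, and $2$ otherwise.
The inner substitution $\{\bar\bullet\mapsto\sigma^U\bar\theta\}$ has rank at most $1$, and it is empty when $\sigma$ has rank $1$.
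So every recursive call lowers the pair (rank of $\sigma$, size of $e$) in the lexicographic order.

\subsection{Adjoint Interpretations and the Substitution Lemma}

The adjoint interpretation gives each replaced symbol the meaning of its replacement.
For function and predicate symbols, the free variables of the replacement are frozen at a reference state $\omega$.
Let $I[\bar d]$ be $I$ with the symbols $\bar\bullet$ reinterpreted as the reals $\bar d$.

\begin{definition}[Adjoint interpretation \cite{Platzer17}]
The interpretation $J=\sigma^*_\omega I$ agrees with $I$, except that for $g\in\sigma$ and $a\in\sigma$
\[
J(g)(\bar d)=\sem{\sigma g}{I[\bar d]}{\omega}
\qquad\text{and}\qquad
J(a)(\nu)=\sem{\sigma a}{I}{\nu}.
\]
\end{definition}
Each $J(f)$ is smooth by the remark after Definition~\ref{def:sem}, so $J$ is an interpretation.

\begin{lemma}[Substitution with coincidence]\label{lem:main}
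Let $\sigma^Ue$ be defined and $J=\sigma^*_\omega I$.
If the states $\omega,\nu,\mu$ satisfy
\[
\textup{(T)}\quad \nu=\omega\text{ outside }U
\qquad\text{and}\qquad
\textup{(F)}\quad \nu=\mu\text{ on }\FV(e),
\]
then $\sem{\sigma^Ue}{I}{\nu}=\sem{e}{J}{\mu}$.
\end{lemma}
The proof follows the recursion of Fig.~\ref{fig:US} and is given in full in Appendix~\ref{app:US}.
After a program, both sides have performed the same update, so the upper bound in \eqref{eq:dom} restores (T) and the lower bound restores (F).
At a replaced symbol, the proviso turns (T) into the hypothesis (F) for the replacement.
This is where earlier proofs call a separate coincidence lemma, and where the induction hypothesis now suffices.

The empty substitution yields coincidence as a special case:
\begin{equation}\label{eq:coin}
\sem{e}{I}{\nu}=\sem{e}{I}{\mu}\qquad\text{whenever }\nu=\mu\text{ on }\FV(e).
\end{equation}

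\subsection{Soundness of Uniform Substitution}

Hypothesis (T) holds trivially when $\omega=\nu$ and when $U=\V$.
These two cases are the two forms of the soundness theorem.

\begin{theorem}[Soundness of uniform substitution \cite{PP24}]\label{thm:US}
If $\phi$ is valid and $\sigma^\emptyset\phi$ is defined, then $\sigma^\emptyset\phi$ is valid.
\end{theorem}
\begin{proof}
For any $I$ and $\nu$, Lemma~\ref{lem:main} with $\omega=\mu=\nu$ gives $\sem{\sigma^\emptyset\phi}{I}{\nu}=\sem{\phi}{\sigma^*_\nu I}{\nu}$.
The right-hand side is true because $\phi$ is valid.\qed
\end{proof}

An inference is \emph{locally sound} if, for every $I$, validity of its premises in $I$ implies validity of its conclusion in $I$.

\begin{theorem}[Soundness of uniform substitution for rules \cite{PP24}]\label{thm:USR}
If the inference on the left is locally sound, then so is the one on the right, whenever its formulas are defined:
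\[
\frac{\phi_1\quad\dots\quad\phi_n}{\psi}
\qquad\qquad
\frac{\sigma^\V\phi_1\quad\dots\quad\sigma^\V\phi_n}{\sigma^\V\psi}
\]
\end{theorem}
\begin{proof}
Given $I$, fix any state $\omega$ and let $J=\sigma^*_\omega I$.
By Lemma~\ref{lem:main} with $U=\V$ and $\mu=\nu$, a formula $\sigma^\V\chi$ is valid in $I$ iff $\chi$ is valid in $J$.
If all $\sigma^\V\phi_i$ are valid in $I$, then all $\phi_i$, and hence $\psi$, are valid in $J$.
So $\sigma^\V\psi$ is valid in $I$.\qed
\end{proof}

\section{Decidability of Refinement for Control Loops}\label{sec:dec}

This section treats the fragment of \cite[Sect.~6]{PP24}, which compares loops $A^*$ and $B^*$ with
\begin{align*}
A&\equiv\ctrl_a;\plant_a & \plant_a&\equiv\bar y'=p(\bar y,\bar u)\,\&\,Q\\
B&\equiv\ctrl_b;\plant_b & \plant_b&\equiv\bar y'=q(\bar y,\bar u)\,\&\,R
\end{align*}
The conventions are those of that section and its proofs.
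The programs contain no uninterpreted symbols, $p$ and $q$ are vectors of polynomials, and tests and domains are formulas of real arithmetic.
The discrete variables $\bar u$ are distinct from $\bar y$ and $\bar y'$.
The continuous variables $\bar y$ include a clock $t$, with $t'=1$ in both plants.
The controllers have no loops or differential equations and assign only to $\bar u$.
Neither the controllers nor $Q,R$ depend on $\bar y'$.
By \eqref{eq:coin}, changing $\bar y'$ in a state therefore does not change the updates of a controller or a plant.

\begin{definition}[Idempotence]
A controller $\ctrl$ is \emph{idempotent} if the refinements $\ctrl;\ctrl\le\ctrl$ and $\ctrl\le\ctrl;\ctrl$ are valid.
\end{definition}

\begin{lemma}[Refinement criterion]\label{lem:crit}
Let $\ctrl_b$ be idempotent.
Then $A^*\le B^*$ is valid iff both of the following formulas are valid:
\begin{gather}
\ctrl_a;?Q\ \le\ \ctrl_b \tag{C}\\
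[\ctrl_a][\plant_a]\bigl(p(\bar y,\bar u)=q(\bar y,\bar u)\land R\bigr) \tag{P}
\end{gather}
\end{lemma}
The proof is in Appendix~\ref{app:dec}.
Two of its ingredients come from the proof of \cite[Lem.~10]{PP24}: the clock detects flows of duration zero, and changing a differential symbol in the initial state rules out zero iterations.
The simplification is to make that change first, for an arbitrary run.
Every final state of $A$ is then a final state of $\plant_b$, which gives (P) at once.
No algebra of loops, no polynomial identity argument and no separate completeness argument for splitting off the controller is needed.

\begin{theorem}[Decidability for idempotent controllers \cite{PP24}]\label{thm:dec}
If $\ctrl_b$ is idempotent and the validity of \textup{(P)} is decidable, then the validity of $A^*\le B^*$ is decidable.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:crit}, it remains to decide (C).
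Let $\bar z$ list its variables.
The reachability relation of a discrete loop-free program has the standard description (cf.\ \cite{ModelPlex}) by a formula $T(\bar z,\bar z^+)$ of real arithmetic:
\begin{align*}
T_{x:=*}&\equiv\textstyle\bigwedge_{z\ne x}z^+=z &
T_{\alpha\cup\beta}&\equiv T_\alpha\lor T_\beta\\
T_{x:=\theta}&\equiv x^+=\theta\land T_{x:=*} &
T_{\alpha;\beta}&\equiv\exists\bar w\,(T_\alpha(\bar z,\bar w)\land T_\beta(\bar w,\bar z^+))\\
T_{?\psi}&\equiv\psi\land\bar z^+=\bar z
\end{align*}
So (C) is valid iff $\forall\bar z\,\forall\bar z^+\,(T_{\ctrl_a;?Q}\to T_{\ctrl_b})$ is true.
The truth of first-order sentences over the ordered field of reals is decidable \cite{Tarski}.\qed
\end{proof}

\section{Conclusion}

This paper derived the soundness of uniform substitution for \dRL{} from one lemma, by recording what a hybrid program writes.
Bound and must-bound variables become bounds on the domain of an update, and coincidence becomes the case of the empty substitution.
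The decidability theorem follows from a criterion with one condition for the controllers and one for the plants.

Future work could check how much this approach shortens the existing mechanizations.
Hybrid games would need a further idea, since their meaning is not a set of runs.

\appendix

\section{Proof for Section~\ref{sec:US}}\label{app:US}

\begin{proof}[Lemma~\ref{lem:main}]
Use lexicographic induction on the rank of $\sigma$ and the size of $e$, for all $I,U,\omega,\nu,\mu$.
Write IH for the induction hypothesis, and let $W$ and $X$ be as in Fig.~\ref{fig:US}.
\begin{enumerate}
\item \emph{Variables and program constants.}
For $e\equiv x$, the claim is (F).
For $e\equiv a$, (F) says $\nu=\mu$, and the claim is the definition of $J(a)$.

\item \emph{The forms $g(\bar\theta)$ with $g\notin\sigma$, $\lnot\phi$, $\phi\land\psi$, $?\psi$, $x:=\theta$, $x:=*$ and $\alpha\cup\beta$.}
On both sides, the value is the same function of the values of the immediate subexpressions at the current state.
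These subexpressions inherit (T) and (F), so their values agree by IH.

\item \emph{A replaced symbol, $e\equiv g(\bar\theta)$ with $g\in\sigma$.}
By IH, the arguments have common values $\bar d=\sem{\sigma^U\bar\theta}{I}{\nu}=\sem{\bar\theta}{J}{\mu}$.
The substitution $\tau=\{\bar\bullet\mapsto\sigma^U\bar\theta\}$ has lower rank than $\sigma$, and $\tau^*_\nu I=I[\bar d]$.
Since $\FV(\sigma g)\cap U=\emptyset$, (T) gives $\nu=\omega$ on $\FV(\sigma g)$.
So IH applies to $\tau$ and $\sigma g$ with the empty taboo, with $(\nu,\nu,\omega)$ in place of $(\omega,\nu,\mu)$:
\[
\sem{\sigma^Ue}{I}{\nu}=\sem{\tau^\emptyset(\sigma g)}{I}{\nu}=\sem{\sigma g}{I[\bar d]}{\omega}=J(g)(\bar d)=\sem{e}{J}{\mu}.
\]

\item \emph{A differential, $e\equiv(\theta)'$.}
For the taboo $\V$, (T) is vacuous.
So IH gives $\sem{\sigma^\V\theta}{I}{\nu_1}=\sem{\theta}{J}{\mu_1}$ for all states $\nu_1,\mu_1$ that agree on $\FV(\theta)$.
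Thus both terms denote the same function $h$ of the state, and $h$ depends only on $\FV(\theta)$.
Both differentials then denote $\sum_{x\in\FV(\theta)}x'\,\partial h/\partial x$.
This function depends only on $\FV(e)$, where $\nu=\mu$.

\item \emph{A modality $e\equiv[\alpha]k$ or a sequence $e\equiv\alpha;k$.}
By IH, $\sem{\sigma^U\alpha}{I}{\nu}$ and $\sem{\alpha}{J}{\mu}$ are the same set $D$.
For $\delta\in D$, applying \eqref{eq:dom} to each of the two programs gives
\[
\MBV(\alpha)\subseteq\dom\delta\subseteq\BV(\sigma^U\alpha).
\]
Hence $\nu\delta=\omega$ outside $W$, and $\nu\delta=\mu\delta$ on $\FV(e)\cup\MBV(\alpha)\supseteq\FV(k)$.
By IH, $\sem{\sigma^Wk}{I}{\nu\delta}=\sem{k}{J}{\mu\delta}$ for all $\delta\in D$.
Clause 3 or 10 of Definition~\ref{def:sem} gives the claim.

\item \emph{A loop, $e\equiv\alpha^*$.}
Call a pair of states $(\nu_1,\mu_1)$ \emph{good} if $\nu_1=\omega$ outside $W$ and $\nu_1=\mu_1$ on $\FV(\alpha)$.
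The pair $(\nu,\mu)$ is good.
At any good pair, IH gives $\sem{\sigma^W\alpha}{I}{\nu_1}=\sem{\alpha}{J}{\mu_1}$.
Each $\delta$ in this set leads to a good pair $(\nu_1\delta,\mu_1\delta)$, because $\dom\delta\subseteq\BV(\sigma^W\alpha)=\BV(\sigma^U\alpha)\subseteq W$.
So the two loops can perform the same finite sequences of updates, and their values are the sets of products of these sequences.

\item \emph{A differential equation, $e\equiv(x'=\theta\,\&\,\psi)$.}
For any $\delta$ with domain $\{x,x'\}$, we have $\nu\delta=\omega$ outside $X$, and $\nu\delta=\mu\delta$ on $\{x'\}\cup\FV(\theta)\cup\FV(\psi)$.
By IH for $\theta$ and $\psi$, the formula $x'=\sigma^X\theta\land\sigma^X\psi$ is true at $\nu\delta$ in $I$ iff $x'=\theta\land\psi$ is true at $\mu\delta$ in $J$.
Also $\nu(x)=\mu(x)$ by (F).
So both sides have the same flows.

\item \emph{A refinement, $e\equiv(\alpha\le\beta)$.}
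By IH, both sides compare the same sets $\sem{\alpha}{J}{\mu}$ and $\sem{\beta}{J}{\mu}$.
For $\delta$ in the first and $\varepsilon$ in the second, it suffices to show that $\nu\delta=\nu\varepsilon$ iff $\mu\delta=\mu\varepsilon$.
At a variable written by both updates or by neither, the outcome of the comparison does not depend on the initial state.
By \eqref{eq:dom}, a variable written by exactly one of them lies in $\BV(\alpha)\cup\BV(\beta)$ but not in $\MBV(\alpha)\cap\MBV(\beta)$.
It therefore lies in $\FV(e)$, where $\nu=\mu$.\qed
\end{enumerate}
\end{proof}

\section{Proof for Section~\ref{sec:dec}}\label{app:dec}

\begin{proof}[Lemma~\ref{lem:crit}]
Suppose (C) and (P) are valid.
Consider a run of $A$ from $\nu$ in which $\ctrl_a$ reaches $\mu$ and a flow of $\plant_a$ follows.
The first state of the flow satisfies $Q$ and differs from $\mu$ only on $\bar y'$.
So $Q$ holds at $\mu$, and by (C), $\ctrl_b$ also reaches $\mu$ from $\nu$.
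The flow can be stopped at any time, so by (P), $p=q\land R$ holds all along it.
It is thus a flow of $\plant_b$ as well.
Hence $A\le B$ is valid, and so is $A^*\le B^*$.

Conversely, suppose $A^*\le B^*$ is valid, and let $A$ reach $\omega$ from $\nu$.
Let $\nu_0$ be $\nu$ with $t'$ set to $0$.
The program $A$ has the same updates at $\nu_0$ as at $\nu$, and all of them write $t'$.
So $A$ reaches $\omega$ from $\nu_0$, and therefore $B^*$ does too.
Since $\omega(t')=1\ne\nu_0(t')$, at least one iteration is needed:
\begin{equation}\label{eq:run}
B^n\text{ reaches }\omega\text{ from }\nu_0\text{ for some }n\ge1.
\end{equation}
Thus $\omega$ is a final state of both plants, so it satisfies $\bar y'=p$, $\bar y'=q$ and $R$.
This proves (P).

For (C), let $\ctrl_a;?Q$ reach $\mu$ from $\nu$.
As $Q$ holds at $\mu$, $\plant_a$ has a flow of duration zero from $\mu$.
Its final state $\omega$ agrees with $\mu$ outside $\bar y'$.
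Take the run \eqref{eq:run} for this $\omega$.
Only flows change the clock, each by its duration, and $\omega(t)=\nu_0(t)$.
So all $n$ flows of that run have duration zero and change only $\bar y'$.
Delete them, and start from $\nu$ instead of $\nu_0$.
The controller does not depend on $\bar y'$, so its $n$ updates remain possible and form a run of $\ctrl_b^{\,n}$.
Outside $\bar y'$, the final state of this run agrees with $\omega$, hence with $\mu$.
On $\bar y'$, both it and $\mu$ agree with $\nu$, because no controller writes $\bar y'$.
So $\ctrl_b^{\,n}$ reaches $\mu$ from $\nu$.
Since $n\ge1$ and $\ctrl_b$ is idempotent, so does $\ctrl_b$.\qed
\end{proof}

\end{document}
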